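\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ga}{\gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\cpb}{\overline{\mathbb{CP}}{}^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Contact structures, symplectic fillings, and sutured instanton Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we relate symplectic fillings to the contact element of Baldwin and Sivek in sutured instanton Floer homology. First, we prove that this element is non-zero for every strongly fillable contact structure, as was previously known for Stein fillable ones. More generally, it is non-zero for every sutured contact manifold that lies in the boundary of a weak filling and on which the symplectic form is exact. We then pair the contact element with the relative Donaldson invariants of a Liouville filling. As applications, we show that Liouville structures with distinct Chern classes give linearly independent contact elements, and we obtain irreducible $SU(2)$ representations from Liouville fillings.
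\end{abstract}

\tableofcontents

\section{Introduction}

Kronheimer and Mrowka \cite{KMsut} associated two Floer homologies to a balanced sutured manifold $(M,\ga)$, one using monopoles and one using instantons. In both theories, $M$ is enlarged to a closed $3$-manifold containing a distinguished surface $R$, and one keeps the part of its Floer homology that is extremal with respect to $R$. When $\ga$ is the dividing set of a contact structure $\xi$ with convex boundary, Baldwin and Sivek \cite{BSmon,BSinst} constructed a contact element in each theory. The instanton one is denoted by
$$\theta(M,\ga,\xi)\in SHI(-M,-\ga).$$
For a closed connected contact manifold $(Y,\xi)$, we write $Y(1)$ for the complement of a Darboux ball and $\theta(Y,\xi)$ for the contact element of $Y(1)$.

The two elements have different origins. The monopole contact element counts solutions of the Seiberg--Witten equations on a symplectic cone. It is non-zero for strong fillings and, with local coefficients, for weak fillings \cite{KMcon,KMOS,BSmon}. The Heegaard Floer counterparts are due to Ozsv\'ath and Szab\'o \cite{OS} and to Ghiggini \cite{Ghi}. The instanton contact element is instead defined by attaching contact handles. This makes it well suited to Stein fillings, for which Baldwin and Sivek proved non-vanishing \cite{BSinst} and linear independence \cite{BSstein}. A general symplectic filling has no compatible handle decomposition, and their arguments do not apply to it.

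In \cite{Li}, Li studied monopole contact elements under Floer excision. Since the excision cobordism is weakly symplectic \cite{NW}, he conjectured that weak symplectic cobordisms preserve contact elements, with local coefficients dual to the symplectic form. He also pointed to the value of arguments that carry over to instanton theory. Naturality for strong cobordisms is a theorem of Echeverria \cite{Ech}, and Mark and Tosun \cite{MT} observed that its hypotheses cannot in general be relaxed to weak ones. Here we work in instanton theory, with weak cobordisms whose negative end is empty. We have two main results.

\subsection{Contact elements and fillings}

A \emph{weak filling} of a closed, possibly disconnected, contact $3$-manifold $(Y,\xi)$ is a compact connected symplectic $4$-manifold $(X,\omega)$ with oriented boundary $Y$ and with $\omega|_{\xi}>0$.

\begin{thm}\label{thm_main}
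Suppose $(X,\omega)$ is a weak filling of $(Y,\xi)$. Suppose $M\subset Y$ is a compact connected submanifold of codimension zero whose boundary is non-empty and convex, with dividing set $\ga$. If $\omega|_M$ is exact, then
$$\theta(M,\ga,\xi|_M)\neq 0.$$
\end{thm}

No assumption is made on the topology of $X$. For a strong filling, $\omega$ is exact on all of $Y$, and we obtain the following.

\begin{cor}\label{cor_strong}
If $(Y,\xi)$ is connected and strongly symplectically fillable, then $\theta(Y,\xi)\neq0$.
\end{cor}

For a general weak filling, the role of the $1$-cycle that supports the local coefficients in \cite{Li} is played by a link that we remove.

\begin{cor}\label{cor_weak}
Suppose $(Y,\xi)$ is one boundary component of a weak filling $(X,\omega)$.

(1) If $[\omega|_Y]$ is a real linear combination of the Poincar\'e duals of the components of a non-empty Legendrian link, then the complement of a standard neighborhood of that link has non-zero contact element.

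(2) If $Y$ is a rational homology sphere, then $\theta(Y,\xi)\neq0$. In particular, this holds when $\xi$ is sufficiently close to a co-oriented taut foliation on $Y$.
\end{cor}

\begin{rem}
The exactness hypothesis in Theorem \ref{thm_main} cannot be dropped. Li and Ye \cite{LY} proved that $\theta(Y,\xi)$ vanishes in the presence of Giroux torsion, and $T^3$ carries weakly fillable contact structures with Giroux torsion \cite{Eli96}.
\end{rem}

\subsection{Liouville fillings}

For an exact filling, our argument recovers the first Chern class from the contact element.

\begin{thm}\label{thm_indep}
Suppose $X$ is a compact connected oriented $4$-manifold with connected boundary $Y$, and $\lambda_1,\dots,\lambda_n$ are Liouville forms making $X$ an exact filling of contact structures $\xi_1,\dots,\xi_n$. Isotope these contact structures so that they share a Darboux ball. If the classes $c_1(X,d\lambda_i)\in H^2(X;\real)$ are distinct, then the elements $\theta(Y,\xi_i)$ are linearly independent.
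\end{thm}

\begin{cor}\label{cor_su2}
If an integer homology sphere $Y$ bounds a Liouville domain with $c_1\neq0$ in real cohomology, then $\pi_1(Y)$ has an irreducible $SU(2)$ representation.
\end{cor}

For Stein domains, these two statements were conjectured in \cite{BSinst} and proved in \cite{BSstein}.

The overall strategy is to cap off the filling and use the invariants of a closed symplectic manifold. It comes from Kronheimer and Mrowka \cite{KMP}, Ozsv\'ath and Szab\'o \cite{OS}, Plamenevskaya \cite{Pla}, and Ghiggini \cite{Ghi}. The closed input that we need is a theorem of Sivek \cite{Siv}. The difficulty is that a closure of $M$ has more second homology than $M$. The Floer pairing along it therefore adds up the contributions of many basic classes, and these could cancel. Even the multiples of $R$ cause trouble, and the dimension formula that controls them in Seiberg--Witten theory is not available. We deal with this in three steps. We choose the closure so that $R$ is the only new class. We choose the cap so that $R$ meets a sphere of square $-1$. We then choose the symplectic class so that it cannot distinguish the remaining basic classes from the canonical class, which forces them to be equal.

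We do not prove naturality for cobordisms with a non-empty negative end. Our method needs a closed symplectic manifold, and the following is left open.

\begin{quest}
Is the instanton contact element natural under all strong symplectic cobordisms?
\end{quest}

\section{Preliminaries}

Homology and cohomology have real coefficients unless stated otherwise. On a closed $4$-manifold, we identify $H_2$ with $H^2$. We write $I=[-1,1]$, and $\doteq$ means equality up to a non-zero constant.

\subsection{Sutured instanton Floer homology and contact elements}

Suppose $Y$ is a closed connected oriented $3$-manifold, $R\subset Y$ is a connected oriented surface of genus $g\geq2$, and $w$ is a $1$-cycle with $w\cdot R$ odd. The instanton Floer homology $I_*(Y)_w$, with complex coefficients, carries commuting operators $\mu(R)$ and $\mu(\mathrm{pt})$. Let $I_*(Y|R)_w$ be the generalized eigenspace of $\mu(R)$ for the eigenvalue $2g-2$. On this subspace, the only eigenvalue of $\mu(\mathrm{pt})$ is $2$. See \cite[Section 7]{KMsut}.

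To form a \emph{closure} of a balanced sutured manifold $(M,\ga)$, choose a connected surface $T$ of positive genus with $\partial T\cong\ga$, and glue $T\times I$ to $M$ along the sutures. The result $\widetilde M$ has two boundary components, which we join by a product $R\times I$. Let $\alpha$ be a curve disjoint from $M$ that crosses $R\times I$ once, and let $\eta\subset R$ be a non-separating curve. If $\bY$ is the closed manifold so obtained, then
$$SHI(-M,-\ga)=I_*(-\bY|-R)_{-(\alpha+\eta)}.$$
Different closures give groups that are canonically isomorphic up to non-zero scalars \cite{BSnat}. For closures of the same genus, the isomorphisms are composed of diffeomorphisms that fix $M$, maps of cobordisms that are products over $M$, and inverses of such maps.

\begin{thm}[Kronheimer and Mrowka \cite{KMsut}]\label{thm_rank_one}
The group $SHI$ of a product sutured manifold is one-dimensional. So is $I_*(R\times S^1|R)_w$, where $w$ is an odd multiple of $\{\mathrm{pt}\}\times S^1$.
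\end{thm}

A \emph{contact handlebody} is a product $S\times I$, where $S$ is a compact surface with non-empty boundary, equipped with its standard tight contact structure with dividing set $\partial S\times\{0\}$. Every sutured contact manifold is obtained from a contact handlebody by attaching contact $2$-handles \cite{HKM}.

\begin{thm}[Baldwin and Sivek \cite{BSinst}]\label{thm_BS}
(1) Attaching a contact $1$-handle induces an isomorphism on $SHI$ that preserves the contact element.

(2) Suppose $(M,\ga,\xi)$ is obtained from a contact handlebody $H$ by attaching contact $2$-handles along disjoint curves in $\partial H$, and $Z$ is a closure of $H$. Push the curves into $H$, frame them by $\partial H$, and let $W$ be the trace of the surgery on $Z$ along them. Then the other end $\bY$ of $W$ is a closure of $M$. The map
$$I_*(-W):I_*(-Z|-R)_{-(\alpha+\eta)}\ra I_*(-\bY|-R)_{-(\alpha+\eta)},$$
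defined using the product cycle on $\alpha+\eta$, sends a generator to $\theta(M,\ga,\xi)$.
\end{thm}

\subsection{Donaldson invariants}

Suppose $N$ is a closed connected oriented $4$-manifold with $b^+>1$, and $w\in H^2(N;\intg)$. Let $D^w_N$ be the Donaldson invariant, $x$ the point class, and $Q$ the intersection form. The manifold has \emph{simple type} if $D^w_N((x^2-4)z)=0$ for all $w$ and $z$. In that case, put
$$\DD^w_N(h)=D^w_N\big((1+\tfrac{x}{2})e^h\big),\qquad h\in H_2(N).$$
When $N$ is split along a $3$-manifold on which $w$ is admissible, $D^w_N$ is computed, on classes supported in the two pieces, by pairing relative invariants in instanton Floer homology \cite{Don02,KMsut}. We refer to this as the gluing formula.

A filling may have first homology that no cap can kill. We therefore need the structure theorem of Kronheimer and Mrowka \cite{KMstr} in the form that allows $b_1>0$.

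\begin{thm}[Mu\~noz \cite{MunFF,MunBC}]\label{thm_structure}
(1) If $N$ contains an embedded torus of square zero that has odd intersection with some integral class, then $N$ has simple type.

(2) If $N$ has simple type, then there are finitely many classes $\kappa\in H^2(N)$, called basic classes, and non-zero polynomials $p_\kappa$ on $H_2(N)$ so that
$$\DD^w_N(h)=e^{Q(h)/2}\sum_\kappa p_\kappa(h)e^{\kappa\cdot h}.$$
This function is even or odd. For every basic class $\kappa$ and every connected embedded surface $\Sigma$ with $\Sigma^2>0$, we have
$$|\kappa\cdot\Sigma|+\Sigma^2\leq 2g(\Sigma)-2.$$
\end{thm}

We set $p_\kappa=0$ when $\kappa$ is not basic.

\begin{thm}[Fintushel and Stern \cite{FS}]\label{thm_blowup}
If $N$ has simple type, then so does $N'=N\sharp\cpb$. If $e$ is the exceptional class, then
$$\DD^w_{N'}(h+te)=\DD^w_N(h)e^{-t^2/2}\cosh t,\qquad \DD^{w+e}_{N'}(h+te)=\pm\DD^w_N(h)e^{-t^2/2}\sinh t.$$
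In particular, every basic class of $N'$ pairs with $e$ to give $\pm1$.
\end{thm}

\begin{thm}[Sivek {\cite[Theorem 1.2]{Siv}}]\label{thm_sivek}
Suppose $N$ has simple type, $b_1(N)=0$, and $b^+(N)>1$. Suppose $N\ra S^2$ is a relatively minimal Lefschetz fibration with fiber $F$ of genus at least $2$, and $w\cdot F$ is odd. Then the coefficient of $e^{(2g(F)-2)t}$ in $\DD^w_N(tF)$ is non-zero.
\end{thm}

For $b_1=0$, the next proposition is Theorem 1.1 of \cite{Siv}. We deduce the general case from the results above.

\begin{prop}\label{prop_closed}
Suppose $(N,\Omega)$ is a closed symplectic $4$-manifold of simple type with $b^+>1$ and canonical class $K$. Then the following is true for every $w$.

(1) If $\kappa\neq K$ is a basic class, then $\kappa\cdot[\Omega]<K\cdot[\Omega]$.

(2) We have $p_K(0)\neq0$. In particular, $K$ is a basic class.
\end{prop}

\begin{proof}
Every rational class $\Omega'$ near $[\Omega]$ contains a symplectic form with canonical class $K$. By Donaldson \cite{Don96}, a large multiple of $\Omega'$ is represented by a connected symplectic surface $\Sigma$, and $2g(\Sigma)-2=\Sigma^2+K\cdot\Sigma$. Theorem \ref{thm_structure} gives $(K-\kappa)\cdot\Omega'\geq0$. Thus the linear function $K-\kappa$ is non-negative on a neighborhood of $[\Omega]$. Unless it is zero, it is positive at $[\Omega]$. This proves (1).

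For (2), we may assume that $[\Omega]$ is rational. Choose a Lefschetz pencil with irreducible fibers, whose fiber class $A$ is a large multiple of $[\Omega]$ \cite{Don99,Smi}. Blowing up its $b=A^2$ base points gives a relatively minimal fibration $\widetilde N\ra S^2$ with fiber
$$F=A-e_1-\dots-e_b,\qquad 2g(F)-2=K\cdot A+b.$$
Let $\widetilde w$ be whichever of $w$ and $w+e_1$ is odd on $F$.

We claim that the relative invariants of $\widetilde N\setminus\nu(F)$ and of $\nu(F)=F\times D^2$ both have non-zero components in the eigenspace $\mu(F)=2g(F)-2$. Let $P$ be either piece. Take a relatively minimal fibration with fiber $F$ whose vanishing cycles generate $H_1(F;\intg)$, and form the fiber sum of two copies of it. Glue $P$ to the complement of a fiber in this sum. The resulting fibration has $H_1=0$, and $\widetilde w|_P$ extends over it. It contains a surface of genus $2$ and square $2$ that is disjoint from a fiber. See \cite[Section 4]{Siv} for these three facts. Hence it has $b^+>1$, and it has simple type by \cite[Theorem 8.1]{KMstr}. The claim now follows from Theorem \ref{thm_sivek} and the gluing formula.

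By Theorem \ref{thm_rank_one}, the two generalized eigenspaces in the claim are one-dimensional, and they are dual to each other. So the coefficient of $e^{(2g(F)-2)t}$ in $\DD^{\widetilde w}_{\widetilde N}(tF)$ is a non-zero constant. On the other hand, by (1) and Theorem \ref{thm_blowup}, this coefficient is $\pm2^{-b}p_K(tA)$. Setting $t=0$ proves (2).
\end{proof}

\section{Closures and symplectic caps}\label{sec_caps}

Throughout this section, $(X,\omega)$, $(Y,\xi)$, and $M$ are as in the first two sentences of Theorem \ref{thm_main}. The exactness of $\omega|_M$ is not used until Section \ref{sec_proofs}. Our goal is a closed symplectic manifold that contains the cobordism of Theorem \ref{thm_BS}.

\subsection{Gluing along a page}

We first adapt an open book to $M$.

\begin{lem}\label{lem_reduction}
In proving Theorem \ref{thm_main}, we may assume that $Y$ is connected and that the following is true.

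(1) There is an open book $(S,\phi)$ supporting $\xi$, which splits $Y$ into two contact handlebodies $S\times I$ and $H$.

(2) There are disjoint properly embedded arcs $c_1,\dots,c_l\subset S$ so that $S_0=S\setminus\bigcup\nu(c_i)$ is connected and $M=Y\setminus(S_0\times I)$.

(3) The contact manifold $M$ is obtained from $H$ by attaching the contact $2$-handles $\nu(c_i)\times I$.
\end{lem}

\begin{proof}
Attach symplectic $1$-handles to $X$, away from $M$, until both $Y$ and $Y\setminus M$ are connected. The result is still a weak filling \cite[Section 6.2]{Gei}, and the class of $\omega|_M$ is unchanged.

Write $Y\setminus M$ as a contact handlebody $S_0\times I$ together with contact $2$-handles. Seen from $M$, these are contact $1$-handles, and we add them to $M$. This does not change $H_2(M)$. By Theorem \ref{thm_BS}, it does not change whether the contact element vanishes.

Next, write the new $M$ as a contact handlebody $H$ together with contact $2$-handles. Seen from $S_0\times I$, these are contact $1$-handles. Their union with $S_0\times I$ is therefore a contact handlebody $S\times I$, where $S$ is obtained from $S_0$ by adding bands with cocores $c_i$. A splitting into two contact handlebodies determines a supporting open book \cite{Tor}.
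\end{proof}

Suppose $R\supset S$ is a closed surface so that $R\setminus S$ is connected and has positive genus. Suppose $L\ra D^2$ is a Lefschetz fibration with fiber $R$ and boundary monodromy $\psi$. Identify the part of $\partial L$ lying over an arc with $R\times I$, and define
$$X_S=X\mathop{\cup}_{S\times I}L,\qquad X_{S_0}=X\mathop{\cup}_{S_0\times I}L,$$
where the gluing maps reverse the $I$ direction. Gluing of this type has been studied for Stein cobordisms in \cite{Avd,BEV}. Thickening the gluing regions, we can regard $X_{S_0}$ as a submanifold of $X_S$. Put
$$Z=\partial X_S,\qquad \bY=\partial X_{S_0},\qquad V=X_S\setminus\mathrm{int}(X_{S_0}).$$

\begin{lem}\label{lem_cobordism}
The manifold $Z$ fibers over the circle with fiber $R$ and monodromy $\phi\psi$, and it is a closure of $H$. The manifold $\bY$ is a closure of $M$. Regarded as a cobordism from $-Z$ to $-\bY$, the manifold $V$ is the cobordism $-W$ of Theorem \ref{thm_BS}.
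\end{lem}

\begin{proof}
We have $Z=H\cup(\partial L\setminus S\times I)$. The second piece is the union of $(R\setminus S)\times I$ with the part of $\partial L$ over the complementary arc. This exhibits $Z$ as a closure of $H$ with auxiliary surface $R\setminus S$. Since $H$ is the mapping cylinder of $\phi$, it also gives the fibration. In the same way, $\bY=M\cup(\partial L\setminus S_0\times I)$ is a closure of $M$ with auxiliary surface $R\setminus S_0$.

Let $J$ be the interval that thickens the gluing region. To pass from $X_{S_0}$ to $X_S$, we add the pieces $\nu(c_i)\times I\times J$. Each of them is a $4$-dimensional $2$-handle with cocore $c_i\times I$. Its belt circle is $\partial(c_i\times I)\subset\partial H$. The framing of this circle is the direction across the band $\nu(c_i)$, which is tangent to $\partial H$. Turning the handles upside down, we see that $V$ is built on $-Z$ by attaching $2$-handles along the attaching curves of the contact $2$-handles, with the framing given by $\partial H$.
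\end{proof}

\subsection{Choosing the monodromy}

Positively stabilize $(S,\phi)$ until the page $S^+$ has connected boundary and genus $k\geq1$. The new monodromy is $\phi\psi^+$, where $\psi^+$ is the product of the stabilizing twists.

Let $R^\circ$ be a surface of genus $g>k$ with one boundary component, and let $R$ be obtained from it by adding a disk. Choose a chain of curves $a_1,\dots,a_{2g}\subset R^\circ$, and identify $S^+$ with a neighborhood of $a_1\cup\dots\cup a_{2k}$. Then $R\setminus S$ is connected and has positive genus. Let $\tau_j$ be the right-handed Dehn twist along $a_j$, let $\delta$ be the one along $\partial R^\circ$, and put
$$\pi=\tau_1\tau_2\cdots\tau_{2g}.$$
By a \emph{positive word}, we mean a product of right-handed Dehn twists along non-separating curves.

The next lemma says that a single boundary twist in large genus absorbs any given monodromy. Related uses of plane curves appear in Etnyre and Golla \cite{EG}.

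\begin{lem}\label{lem_absorb}
For all sufficiently large $g$, there is a positive word $\rho$ so that, in the mapping class group of $R^\circ$,
$$\delta=\phi\psi^+\cdot\rho\cdot\pi^{2g+1}.$$
\end{lem}

\begin{proof}
Let $\delta_k$ be the twist along $\partial S^+$. It is central in the mapping class group of $S^+$. By the chain relation, $\delta_k\tau_c^{-1}$ is a positive word for every non-separating curve $c\subset S^+$. Twists along such curves generate that group. So, for some $m\geq1$, there is a positive word $\rho_0$ with $\delta_k^m=\phi\psi^+\rho_0$.

Put $p=2k+1$ and $n=2g+1$, and suppose $n>2mp$. Consider the plane curve
$$y^n+y^p+x^n-x^{2mp}=0$$
and its projection to the $x$-axis. Over a large circle, the $n$ roots are asymptotic to distinct multiples of $x$, so they trace out the full twist $\Delta_n^2$. Over a small circle around $0$, there are $p$ roots asymptotic to distinct multiples of $x^{2m}$, while the others stay near the roots of $y^{n-p}=-1$. So the braid there is conjugate to $\Delta_p^{4m}$. After a small generic perturbation of the curve, all branch points between the two circles are simple, and each contributes a positive half twist \cite{Rud}. Since $\Delta_n^2$ is central, it is therefore the product of $\Delta_p^{4m}$ and positive half twists.

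Now regard $R^\circ$ as the double cover of a disk branched at $n$ points. Positive half twists lift to right-handed twists along non-separating curves. The braids $\Delta_p^4$ and $\Delta_n^2$ lift to $\delta_k$ and $\pi^{2g+1}$, respectively. Hence $\pi^{2g+1}=\delta_k^m\rho_1$ for a positive word $\rho_1$. The chain relation $\delta=\pi^{4g+2}$ finishes the proof, with $\rho=\rho_0\rho_1$.
\end{proof}

Let $\varphi=\tau_{2k+1}\cdots\tau_{2g}$. We will take the monodromy of $L$ to be $\psi^+\varphi$ followed by a few more twists, whose purpose is to remove unwanted homology from $\bY$.

\begin{lem}\label{lem_generic}
There are indices $j_1,\dots,j_s$, with $s\leq 2k$, so that for
$$\psi=\psi^+\varphi\,\tau_{j_1}\cdots\tau_{j_s}$$
the space $H_2(\bY)$ is spanned by $[R]$ and the image of $H_2(M)$.
\end{lem}

\begin{proof}
Let $\widetilde M=M\cup(R\setminus S_0)\times I$. Since $R\setminus S_0$ is connected, the kernel of $H_1(\partial S_0)\ra H_1(R\setminus S_0)$ is spanned by the total boundary. The Mayer--Vietoris sequence then shows that $H_2(\widetilde M)$ is spanned by $H_2(M)$ and $[R]$.

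The boundary of $\widetilde M$ consists of two copies of $R$. Let $\Lambda\subset H_1(R)\oplus H_1(R)$ consist of the pairs $(u,v)$ whose entries have the same image in $H_1(\widetilde M)$. This subspace is isotropic:
$$u\cdot u'=v\cdot v'\quad\text{for all }(u,v),(u',v')\in\Lambda.$$
The manifold $\bY$ is obtained by gluing the two copies using $\psi$. So the cokernel of $H_2(\widetilde M)\ra H_2(\bY)$ is isomorphic to
$$\Lambda(\psi)=\{u\in H_1(R)\mid(u,\psi u)\in\Lambda\}.$$

We first show that $\dim\Lambda(\psi^+\varphi)\leq2k$. Collapsing everything outside $(R\setminus S^+)\times I$ shows that $u-v\in H_1(S^+)$ for $(u,v)\in\Lambda$. Since $\psi^+$ is supported in $S^+$, every $u\in\Lambda(\psi^+\varphi)$ satisfies $\varphi u-u\in H_1(S^+)$. But $\varphi u-u$ also lies in the span of $a_{2k+1},\dots,a_{2g}$, and the $a_j$ form a basis of $H_1(R)$. So $\varphi u=u$. A product of transvections along independent vectors fixes only the vectors orthogonal to all of them, and the bound follows.

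Next, suppose that $0\neq u\in\Lambda(\psi')$ for some $\psi'$. Choose $j$ with $a_j\cdot u\neq0$. If $u'\in\Lambda(\psi'\tau_j)$, then isotropy gives
$$u'\cdot u=\psi'\tau_ju'\cdot\psi'u=u'\cdot u\pm(u'\cdot a_j)(a_j\cdot u).$$
Hence $u'\cdot a_j=0$, and so $u'\in\Lambda(\psi')$. Thus $\Lambda(\psi'\tau_j)$ is a subspace of $\Lambda(\psi')$ that does not contain $u$. After at most $2k$ such steps, the space is zero.
\end{proof}

\subsection{The closed symplectic manifold}\label{subsec_closed}

Fix $g\geq k+4$ so that Lemma \ref{lem_absorb} holds. Let $L$ be the Lefschetz fibration defined by the word $\psi$ of Lemma \ref{lem_generic}.

The word $\varphi$ is a subword of $\pi$, and each $\tau_{j_i}$ is a letter of $\pi$. So $\varphi\,\tau_{j_1}\cdots\tau_{j_s}$ is a subword of the first $2k+1$ copies of $\pi$ in Lemma \ref{lem_absorb}. Hurwitz moves bring this subword to the front, at the cost of conjugating the letters that it passes. We obtain
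\begin{equation}\label{eq_factorization}
\delta=\phi\psi\cdot\rho'\cdot\pi^7,
\end{equation}
where $\rho'$ is a positive word.

Attach Lefschetz $2$-handles to $Z=\partial X_S$ according to the word $\rho'\pi^7$. The monodromy becomes $\delta$, which is trivial on the closed surface $R$, so we can fill in the boundary with $R\times D^2$. Let $C$ be the union of these pieces. It is a Lefschetz fibration over a disk with boundary $-Z$. Its vanishing cycles include all the $a_j$, so $H_1(C;\intg)=0$. Define
$$\hX=X_S\cup C=X_{S_0}\cup V\cup C.$$

The center of the disk $R\setminus R^\circ$ gives sections of $L$ and of $C$, which are joined by an annulus in $V$. By (\ref{eq_factorization}), we can do the last filling so that they form a sphere $E$ with
$$E\cdot E=-1,\qquad E\cdot R=1,\qquad E\cap X=\emptyset.$$

Let $\alpha=E\cap Z$ and $\eta=a_{2g}$. The curve $\eta$ bounds in $L$, where it is a vanishing cycle, and it bounds in $C$. So there is an integral $2$-cycle in $\hX$ that is disjoint from $X$ and meets $V$ in the product cycle on $\alpha+\eta$. From now on, $w$ is the class of this cycle.

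\begin{lem}\label{lem_simple}
The manifold $\hX$ has $b^+>1$ and simple type. Every basic class $\kappa$ with $\kappa\cdot R=2g-2$ satisfies $\kappa\cdot E=-1$.
\end{lem}

\begin{proof}
The word $\pi^7$ contains $(\tau_1\tau_2)^6\tau_2$ as a subword, and Hurwitz moves make these letters consecutive. Take a loop in the base that encloses the first twelve of the corresponding critical values. The monodromy around it is the twist along the boundary of a neighborhood of $a_1\cup a_2$. So $a_1$ sweeps out a torus $T_0$ of square zero. The twelfth and thirteenth critical points have the same vanishing cycle $a_2$. They give a sphere $\Sigma_0$ over a path that crosses the loop once, and $T_0\cdot\Sigma_0=\pm1$.

Both surfaces are disjoint from $E$ and from a suitable fiber $R$. The pairs $(T_0,\Sigma_0)$ and $(R,E)$ thus span orthogonal subspaces, each of signature $(1,1)$. Hence $\hX$ and its blow-down along $E$ have $b^+>1$, and both have simple type by Theorem \ref{thm_structure}.

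The rest of the argument follows \cite[Section 3]{Siv}. By Theorem \ref{thm_blowup}, $\kappa\cdot E=\pm1$. The class $R+E$ is represented by a surface of genus $g$ and square $1$. So $\kappa\cdot(R+E)+1\leq2g-2$, which gives $\kappa\cdot E\leq-1$.
\end{proof}

It remains to put symplectic forms on $\hX$. We need some freedom in their cohomology classes.

\begin{defn}
A class $\sigma\in H^2(\hX)$ is called an \emph{extension} of $\omega$ if $\sigma|_X=[\omega]$ and $\sigma\cdot R=0$.
\end{defn}

\begin{prop}\label{prop_symplectic}
Extensions of $\omega$ exist. There is a constant $q>0$ so that, for every extension $\sigma$ and all sufficiently large $r$, the class
$$\Omega=\sigma+qE+rR$$
contains a symplectic form. The canonical class $K$ of this form satisfies $K\cdot R=2g-2$ and $K|_X=-c_1(X,\omega)$.
\end{prop}

\begin{proof}
Let $L^+\subset L$ be the subfibration given by the initial word $\psi^+\varphi$, and let
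$$X^+=X\mathop{\cup}_{S\times I}L^+\subset\hX.$$
Each $a_j$ with $j>2k$ crosses once the $1$-handle that is added to a neighborhood of $a_1\cup\dots\cup a_{j-1}$ to obtain a neighborhood of $a_1\cup\dots\cup a_j$. So $(R^\circ,\phi\psi^+\varphi)$ is obtained from $(S,\phi)$ by positive stabilizations, and it supports $\xi$.

Consider the part of $L^+$ with fiber $R^\circ$. Gluing it to $X$ adds a collar and one cancelling pair of a $1$-handle and a $2$-handle for each stabilization. The result is $X$ again, with the stabilized open book on its boundary. The rest of $L^+$ is a $2$-handle attached along the binding with the page framing. By Eliashberg \cite[Theorem 1.1]{Eli04}, $\omega$ extends over this handle to a symplectic form $\omega^+$ on $X^+$ that is positive on the fibers of $\partial X^+$. Let $q=[\omega^+]\cdot R$. Note that $H_2(X^+)$ is spanned by $H_2(X)$ and $[R]$.

The closure $P$ of $\hX\setminus X^+$ is a Lefschetz fibration $f:P\ra D^2$. Its vanishing cycles are non-separating and generate $H_1(R)$. Hence $H^3(\hX,X^+)\cong H_1(P)=0$, and $[\omega^+]$ extends to $\hX$. Subtracting $qE$ gives an extension of $\omega$. Conversely, for any extension $\sigma$, the class $\sigma+qE$ restricts to $[\omega^+]$ on $X^+$.

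We now apply the construction of Thurston and Gompf \cite[Theorem 10.2.18]{GS} to $P$. Extend $\omega^+$ to a thin collar of $\partial P$, keeping it symplectic and positive on the fibers. The class $\sigma+qE$ is positive on the fibers, which are all irreducible. So the construction gives a closed form $\zeta$ in this class that is positive on the fibers and standard along them near the critical points. Using $\omega^+$ as the local model over the collar, we can make $\zeta=\omega^+$ on $X^+$ and on a smaller collar.

Let $\beta$ be a $2$-form of total integral $1$ on $D^2$, positive in the interior and vanishing to infinite order on the boundary. The form $\zeta+rf^*\beta$ represents $\Omega$. On $X^+$ and the smaller collar it is symplectic for every $r\geq0$, because there $\zeta^2>0$ and $\zeta\wedge f^*\beta\geq0$. On the rest of $P$, it is symplectic for large $r$, as in \cite{GS}. It extends $\omega$ and makes $R$ symplectic, which gives the two statements about $K$.
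\end{proof}

\section{Contact elements and Donaldson invariants}\label{sec_proofs}

We keep the notation of Section \ref{sec_caps}, and abbreviate $\theta(M,\ga,\xi|_M)$ to $\theta$. Let $\varepsilon=\pm1$ be the sign, fixed by the orientation conventions, for which $SHI(-H)\subset I_*(-Z)$ is the generalized eigenspace of the fiber class with eigenvalue $\varepsilon(2g-2)$. Define
$$\DD_{\rm top}(h)=e^{Q(h)/2}\sum_{\kappa\cdot R=\varepsilon(2g-2)}p_\kappa(h)e^{\kappa\cdot h},$$
where the sum is over the basic classes of $\DD^w_{\hX}$. Since $\DD^w_{\hX}$ is even or odd, we have $p_{-\kappa}(h)=\pm p_\kappa(-h)$. So the value of $\varepsilon$ will not matter.

\begin{lem}\label{lem_pairing}
There is a power series $\Psi$ on $H_2(C)$ so that, for $h_1\in H_2(X_{S_0})$ and $h_2\in H_2(C)$,
$$\DD_{\rm top}(h_1+h_2)=\Psi(h_2)\,\big\langle I_*(X_{S_0})(e^{h_1}),\theta\big\rangle.$$
Here $I_*(X_{S_0})(e^{h_1})$ is the relative invariant of $X_{S_0}$, a power series in $h_1$ with values in $I_*(\bY)$.
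\end{lem}

\begin{proof}
Choose a polynomial $\chi$ that equals $1$ to high order at $\varepsilon(2g-2)$. Require it to vanish to high order at all other eigenvalues of $\mu(R)$ on $I_*(-Z)$, and at all other values of $\kappa\cdot R$.

Put $h=h_1+h_2$. We have $R\cdot R=R\cdot h=0$, so $Q$ is constant along the line through $h$ in the direction $R$. Applying the differential operator $\chi(\partial_R)$ to the formula in Theorem \ref{thm_structure} therefore gives
$$\DD_{\rm top}(h)=D^w_{\hX}\big((1+\tfrac x2)\chi(R)e^{h}\big).$$
By the gluing formula, the right-hand side is, up to a constant,
$$\Big\langle I_*(X_{S_0})(e^{h_1}),\ I_*(V)\Big(I_*(C)\big((1+\tfrac x2)\chi(R)e^{h_2}\big)\Big)\Big\rangle.$$
The operator $\chi(\mu(R))$ projects $I_*(-Z)$ onto the line $SHI(-H)$. So the argument of $I_*(V)$ is a power series in $h_2$ times a generator of this line. By Lemma \ref{lem_cobordism} and Theorem \ref{thm_BS}, $I_*(V)$ sends the generator to $\theta$.
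\end{proof}

\subsection{Proof of the non-vanishing theorem}

The pairing in Lemma \ref{lem_pairing} does not see the homology of $V$. The following lemma makes the symplectic class blind to it as well.

\begin{lem}\label{lem_extension}
If $\omega|_M$ is exact, then there is an extension $\sigma$ of $\omega$ that vanishes on $H_2(V)$.
\end{lem}

\begin{proof}
Let $\sigma_0$ be any extension, and let $U_X$ and $U_V$ be the images of $H_2(X)$ and $H_2(V)$ in $H_2(\hX)$. We claim that $\sigma_0$ vanishes on $U_X\cap U_V$.

The hypersurface $\bY$ separates $X$ from $V$. By the Mayer--Vietoris sequence, a class $u\in U_X\cap U_V$ comes from $H_2(\bY)$. By Lemma \ref{lem_generic}, $u=a+bR$ with $a\in H_2(M)$ and $b\in\real$. Both $u$ and $a$ lie in $U_X$, so they pair trivially with $E$. Hence $b=0$, and $\sigma_0\cdot u=[\omega]\cdot a=0$.

Thus there is a linear function on $U_X+U_V$ that equals $\sigma_0$ on $U_X$ and zero on $U_V$. Extend it to $H_2(\hX)$ and call it $\sigma$. Since $R\in U_V$, it is an extension of $\omega$.
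\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $\sigma$ from Lemma \ref{lem_extension}. By Proposition \ref{prop_symplectic}, there is a symplectic form in a class $\Omega=\sigma+qE+rR$. Let $K$ be its canonical class. By Lemma \ref{lem_simple} and Proposition \ref{prop_closed}, $K$ is basic and $p_K(0)\neq0$.

Let $U\subset H_2(\hX)$ be the sum of the images of $H_2(X_{S_0})$ and $H_2(C)$. We claim that $K$ is the only basic class whose restriction to $U$ equals $K|_U$.

Suppose $\kappa$ is such a class. Since $R\in U$, we have $\kappa\cdot R=K\cdot R=2g-2$. By Lemma \ref{lem_simple}, $\kappa\cdot E=K\cdot E=-1$. The difference $\kappa-K$ vanishes on $X_{S_0}\sqcup C$, so it comes from
$$H^2(\hX,X_{S_0}\sqcup C)\cong H^2(V,\partial V)\cong H_2(V).$$
Hence $(\kappa-K)\cdot\sigma=0$. Combining the three equalities gives $(\kappa-K)\cdot\Omega=0$. By part (1) of Proposition \ref{prop_closed}, $\kappa=K$. This proves the claim, and the same statement follows for $-K$.

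Distinct exponential functions on $U$ are linearly independent over the polynomials. By the claim, the coefficient of $e^{\varepsilon K\cdot h}$ in $e^{-Q(h)/2}\DD_{\rm top}(h)$, as a function on $U$, is $p_{\varepsilon K}|_U$. This polynomial is non-zero at the origin. So $\DD_{\rm top}$ does not vanish identically on $U$, and Lemma \ref{lem_pairing} gives $\theta\neq0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor_strong} and \ref{cor_weak}]
For a strong filling, or when $Y$ is a rational homology sphere, $\omega|_Y$ is exact, and we take $M=Y(1)$. A contact structure close to a co-oriented taut foliation on $Y$ is one boundary component of a weak filling $Y\times I$; see \cite{ET}, and \cite{Bow,KR} for foliations of low regularity. Finally, a closed surface in a link complement has zero intersection with every component of the link. So $\omega$ is exact on the complement in part (1) of Corollary \ref{cor_weak}.
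\end{proof}

\subsection{Linear independence}

Suppose now that $Y=\partial X$ is connected and $M=Y(1)$. A closure of $Y(1)$ has the form $Y\sharp Z'$, where $Z'$ is the closure of a ball. The boundary connected sum $X\natural(Z'\times I)$ is a cobordism from $Z'$ to $Y\sharp Z'$. Read backwards, with the insertion $e^h$ for $h\in H_2(X)$, it gives a map from $SHI(-Y(1))$ to $SHI(-B^3)\cong\comp$. We thus obtain a linear map
$$\Phi_X:SHI(-Y(1))\ra\{\text{power series on }H_2(X)\}.$$
The isomorphisms between closures of a fixed genus come from modifications of the summand $Z'$, so they commute with this cobordism map. Hence, once the genus is fixed, $\Phi_X$ is well defined up to a non-zero constant. It involves no contact or symplectic structure.

\begin{prop}\label{prop_liouville}
Suppose $(X,\omega)$ is an exact filling of $(Y,\xi)$. For closures of every sufficiently large genus, there is a non-zero polynomial $p$ so that
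$$\Phi_X(\theta(Y,\xi))(h)=p(h)\exp\big(Q(h)/2-\varepsilon\,c_1(X,\omega)\cdot h\big).$$
\end{prop}

\begin{proof}
Carry out the construction of Section \ref{sec_caps} with $M=Y(1)$. Here $S_0$ is a disk, so $X_{S_0}=X\natural L$. Since $[\omega]=0$, we can take $\sigma=0$ in Proposition \ref{prop_symplectic}, and $\Omega=qE+rR$.

By Lemma \ref{lem_simple}, every basic class $\kappa$ with $\kappa\cdot R=2g-2$ has $\kappa\cdot\Omega=K\cdot\Omega$. So it equals $K$, by Proposition \ref{prop_closed}. Therefore
$$\DD_{\rm top}(h)=p_{\varepsilon K}(h)\,e^{Q(h)/2+\varepsilon K\cdot h},\qquad p_{\varepsilon K}(0)\neq0.$$
Now take $h\in H_2(X)$ and $h_2=0$ in Lemma \ref{lem_pairing}. The manifold $X\natural L$ is the union of $L$ and $X\natural(\partial L\times I)$. So $\DD_{\rm top}(h)$ is a constant multiple of $\Phi_X(\theta(Y,\xi))(h)$. The constant is non-zero, because $\DD_{\rm top}(0)\neq0$. Since $K|_X=-c_1(X,\omega)$, the proposition follows.
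\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_indep}]
Choose one genus that is large enough for all the $\lambda_i$. By Proposition \ref{prop_liouville}, the functions $e^{-Q/2}\Phi_X(\theta(Y,\xi_i))$ are non-zero polynomials times distinct exponentials. So they are linearly independent, and so are the $\theta(Y,\xi_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_su2}]
If $\lambda$ is a Liouville form on $X$, then so is $-\lambda$. The two induce the same orientation and have opposite first Chern classes. By Theorem \ref{thm_indep}, $SHI(-Y(1))$ has dimension at least two. If $\pi_1(Y)$ had only the trivial $SU(2)$ representation, this dimension would be one \cite[Section 5]{BSinst}. Since $\pi_1(Y)$ is perfect, a non-trivial representation is irreducible.
\end{proof}

\end{document}
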